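\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[The direct summand property for infinite groups]{The direct summand property and Chevalley--Shephard--Todd's theorem for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\def\gotu{{\mathfrak u}}

\begin{document}
\begin{abstract}
Let $G$ be a group, possibly infinite, of linear transformations of a finite dimensional vector space $V$ over a field $k$. Suppose $k$ has characteristic zero and $G$ is generated by pseudo-reflections and a normal unipotent subgroup. We prove that if $k[V]^G$ is a direct summand of $k[V]$, then it is a polynomial ring. This is the analogue for infinite groups of a conjecture of Broer in modular invariant theory. For arbitrary pseudo-reflection groups in characteristic zero we also give necessary and sufficient conditions for either property.

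In every positive characteristic the implication fails, already for connected unipotent groups.
\end{abstract}
\maketitle

\section*{Introduction}
Let $V$ be a finite dimensional vector space over a field $k$ and let $G<\GL(V)$ be any subgroup. An element $\sigma\in G$ is a {\em pseudo-reflection} if $\sigma-1$ has rank one, and a {\em pseudo-reflection group} is a group generated by such elements. The action is {\em coregular} if $k[V]^G$ is a polynomial ring on homogeneous generators, and {\em cofree} if moreover $k[V]$ is a free $k[V]^G$-module. It has the {\em direct summand property} if there is a graded $k[V]^G$-linear map $\pi:k[V]\to k[V]^G$ with $\pi(1)=1$.

By the theorem of Chevalley--Shephard--Todd \cite{Chevalley,ST}, a finite pseudo-reflection group whose order is invertible in $k$ acts coregularly. This breaks down when $G$ is not linearly reductive, which can happen in two ways.

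The first is that $G$ is finite and modular. Broer \cite{Broer2005} conjectured that a pseudo-reflection group with the direct summand property is then still coregular. For $p$-groups his conjecture amounts to one of Shank and Wehlau. He proved the irreducible case \cite{Broer2007} with the help of the classification of Kemper--Malle \cite{KM}. Recently Chen \cite{Chen} settled the case of $p$-groups, and announced a separate paper on the general conjecture.

The second is that $G$ is infinite and its Zariski closure has a unipotent radical. This occurs in characteristic zero too, and Zalesski\u{\i} \cite{Zal} found a pseudo-reflection group there that is not coregular. For unipotent groups, the counterparts of $p$-groups, even finite generation can fail \cite{Nagata}.

We show that in characteristic zero Broer's condition repairs the second failure, for pseudo-reflection groups and unipotent groups simultaneously (Theorem~\ref{main}). No irreducibility or finite generation is assumed, and no classification is used. For pseudo-reflection groups we decide both properties in terms of one matrix of linear forms (Theorem~\ref{criterion}). The closest earlier result for unipotent groups seems to be Liu's proof \cite[Corollary 1.13]{Liu} that equidimensional representations of connected groups in characteristic zero are cofree. Example~\ref{segre} shows that our hypothesis does not imply his.

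In characteristic $p$ one might then expect a theorem containing both ours and Chen's. There is none: we construct connected unipotent groups whose invariant rings are singular direct summands (Theorem~\ref{counter}).

These results say nothing new about finite groups. We have also not been able to treat connected reductive groups in positive characteristic; for the classical representations see \cite{HJPS}.

The first section proves a regularity theorem for direct summands in which no group appears. The second states the results, collects the tools and gives examples. The proofs are in the third.

\section{The direct summand property and derivations}
Let $P=k[t_1,\ldots,t_m]$ be a polynomial ring whose variables have positive degrees. Call a graded subalgebra $R\subseteq P$ {\em triangular} if, for every $j$, the derivation $\partial/\partial t_j$ maps $R\cap k[t_1,\ldots,t_j]$ into itself. It need not preserve $R$. The point is that a projection onto $R$ extends these partially defined derivations to all of $R$.

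We use Seidenberg's theorem \cite{Seidenberg}: in a finitely generated domain over a field of characteristic zero, the radical ideal of the singular locus is stable under every derivation over that field.

\begin{theorem}\label{triangular}
Let $k$ have characteristic zero. If $R\subseteq P$ is triangular and is a direct summand of $P$ as an $R$-module, then $R$ is a polynomial ring on homogeneous generators.
\end{theorem}

\begin{proof}
Let $\pi:P\to R$ be $R$-linear with $\pi(1)=1$. Then $JP\cap R=J$ for every ideal $J\subseteq R$. So $R$ is noetherian and, being graded, finitely generated. Let $I\neq 0$ be the radical ideal of its singular locus. The maps
$$D_j:R\to R,\qquad D_j(f)=\pi(\partial f/\partial t_j),$$
are derivations, because $\pi$ is $R$-linear. Hence $D_j(I)\subseteq I$.

Take a non-zero $f\in I$ of least degree and suppose it is not constant. Let $t_j$ be the last variable occurring in $f$. Then $\partial f/\partial t_j$ is non-zero, and it lies in $R$ by triangularity. So it equals $D_j(f)$ and is a non-zero element of $I$ of smaller degree, a contradiction. Thus $I=R$. So $R$ is regular, and a minimal system of homogeneous generators is algebraically independent.
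\end{proof}

\section{Main results and tools for the proofs}

\begin{theorem}\label{main}
Let $k$ have characteristic zero. Let $G<\GL(V)$ be generated by a normal subgroup consisting of unipotent elements together with a set of pseudo-reflections. If the action has the direct summand property, then it is coregular.
\end{theorem}

The normal subgroup may be trivial and the set may be empty. In the first case we can say more.

\begin{theorem}\label{criterion}
Let $k$ be algebraically closed of characteristic zero and let $G<\GL(V)$ be any pseudo-reflection group. There are a graded polynomial subalgebra $C\subseteq k[V]$, quadratic forms $Q_1,\ldots,Q_r$ algebraically independent over $C$, and a matrix $\Lambda$ of linear forms belonging to $C$, such that $k[V]$ is free over $C[Q_1,\ldots,Q_r]$ and
$$k[V]^G=\Big\{f\in C[Q_1,\ldots,Q_r];\ \sum_j\Lambda_{ij}\frac{\partial f}{\partial Q_j}=0\text{ for all } i\Big\}.$$
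Put $K=\{c\in C^r;\ \Lambda c=0\}$.

(i) The action is coregular if and only if $K$ is a free $C$-module.

(ii) The direct summand property holds if and only if $K$ is generated by constant vectors, if and only if the action is cofree.
\end{theorem}

The characteristic cannot be dropped from Theorem~\ref{main}. In characteristic $p$, write $F^{(p)}$ for the polynomial whose coefficients are the $p$-th powers of those of $F$.

\begin{theorem}\label{counter}
Let $k$ be algebraically closed of characteristic $p>0$. Let $F\in k[T_1,\ldots,T_m]$ be a form of degree $d\geq 2$ with $F^{p-1}\notin(T_1^p,\ldots,T_m^p)$. There is a smooth connected unipotent group $G<\GL(V)$ whose action has the direct summand property, with
$$k[V]^G\simeq k[x,g_1,\ldots,g_m,\varphi,\psi]\big/\big(\varphi^p-F^{(p)}(g_1,\ldots,g_m)-x^p\psi\big).$$
In particular the action is not coregular. For $F=T_1T_2$ one can take $\dim V=16$, for every $p$.
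\end{theorem}

\subsection{Tools}
Here $k$ is algebraically closed of characteristic zero. We identify $\End(V)$ with the space of linear vector fields. The maps of rank one are then the fields $\ell\,\partial_v$ with $0\neq \ell\in V^*$ and $0\neq v\in V$.

Let $G<\GL(V)$ be closed, not necessarily connected, with unipotent radical $U$. By Mostow's theorem \cite{Mostow} we have $G=L\ltimes U$ with $L$ linearly reductive, and every linearly reductive subgroup of $G$ is conjugate to a subgroup of $L$.

The next lemma is well known. Its proof is Chevalley's, in the form given to it by Serre.

\begin{lemma}\label{chevalley}
If $L<\GL(V)$ is linearly reductive and is the Zariski closure of a pseudo-reflection group, then its action is cofree.
\end{lemma}

\begin{proof}
Put $R=k[V]^L$ and $T=\Tor_1^R(k,k[V])$. By linear reductivity $T^L=\Tor_1^R(k,R)=0$. For a pseudo-reflection $\sigma\in L$ we have $\sigma-1=\ell\Delta$ on $k[V]$, where $\ell$ is a linear form and $\Delta$ is $R$-linear of degree $-1$. So an element of $T$ of least degree is fixed by all such $\sigma$, hence by $L$. Therefore $T=0$, so $k[V]$ is free over $R$ and $R$ is regular.
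\end{proof}

\begin{lemma}\label{blocks}
Let $G$ be the Zariski closure of a group as in Theorem~\ref{main}. There is a decomposition $V=V_1\oplus\cdots\oplus V_s$ into irreducible $L$-modules with the following properties.

(i) Each $V_1^*\oplus\cdots\oplus V_j^*$ is $G$-stable, and $U$ acts trivially on the successive quotients.

(ii) $L=L_1\times\cdots\times L_s$, where $L_j<\GL(V_j)$ is the Zariski closure of a pseudo-reflection group.
\end{lemma}

\begin{proof}
Take a composition series of the $G$-module $V^*$ and split it over $L$. This gives (i) and identifies $L$ with the image of $G$ on the associated graded space. The given normal subgroup lies in $U$, so it has trivial image. The rank of $\sigma-1$ does not increase on passing to the associated graded space. So a pseudo-reflection acts there non-trivially on at most one summand, and acts on it as a pseudo-reflection. This gives (ii).
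\end{proof}

\begin{example}\label{nagata}
Let $N\subseteq k^r$ be a subspace and let $b_j\in k^r/N$ be the image of the $j$-th basis vector. Write the points of $V=k^r\oplus k^r\oplus k^r/N$ as $(x,y,z)$. Let $G$ be generated by the $2r$ reflections
$$\sigma_j:\ y_j\mapsto -y_j,\qquad \tau_j:\ y_j\mapsto x_j-y_j,\quad z\mapsto z+(2y_j-x_j)b_j.$$
The product $\tau_j\sigma_j$ is the exponential of $x_j\partial/\partial y_j-2y_j\partial_{b_j}$. The change of variables in \S\ref{reflections} gives $C=k[x_1,\ldots,x_r]$, and the rows of $\Lambda$ are $(n_1x_1,\ldots,n_rx_r)$ for $n$ in a basis of $N$.

For $N=k(1,1)$ the action is coregular without having the direct summand property, something that cannot happen for finite groups. For $N=k(1,1,1)$ the module $K$ is not free, so we get six reflections in dimension eight generating a group that is not coregular. In general $k[V]^G$ is the ring studied by Nagata \cite{Nagata}, so it need not be finitely generated.

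We make no claim to these phenomena. The failure of coregularity is Zalesski\u{\i}'s, and to our recollection the failure of finite generation for pseudo-reflection groups was observed by Veles'ko. Invariants of infinite reflection groups were also studied by Ignatenko and Krivoruchko, and the description of $k[V]^G$ in Theorem~\ref{criterion} may overlap with their work.
\end{example}

\begin{example}\label{segre}
Let $f_1=y_1y_3$, $f_2=y_2y_4$ and $f_3=y_1y_4+y_2y_3$. The group $k^4$ acts linearly on $k[x,y_1,\ldots,y_4,z_1,z_2,z_3]$, fixing $x$, by
$$y\mapsto y+xt,\qquad z_i\mapsto z_i+\big(f_i(y)-f_i(y+xt)\big)/x.$$
The invariant ring is generated by $x$ and the three forms $f_i+xz_i$. Indeed this is clear after inverting $x$, and the $f_i$ are algebraically independent.

The direct summand property holds. To see this put $z=0$, project onto the Segre product of $k[y_1,y_2]$ and $k[y_3,y_4]$, and use that this Cohen--Macaulay ring is free over $k[f_1,f_2,f_3]$. But the quotient has dimension four, while both components of the fibre over the origin have codimension three.
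\end{example}

\section{Details}
We write $S=k[V]$ and $R=S^G$.

\subsection{Proof of Theorem~\ref{main}}
Invariants commute with extension of the base field and do not change when $G$ is replaced by its Zariski closure. So assume that $k$ is algebraically closed and $G$ is closed, and use Lemma~\ref{blocks}. Let $\gotu$ be the Lie algebra of $U$. Put $X_j=V_1^*\oplus\cdots\oplus V_j^*$ and let $S_j\subseteq S$ be the subalgebra it generates. By Lemma~\ref{chevalley},
$$P=S^L=k[V_1]^{L_1}\otimes\cdots\otimes k[V_s]^{L_s}$$
is a polynomial ring. As variables we take basic invariants of $L_1$, then those of $L_2$, and so on. Restricting $\pi$ shows that $R$ is a direct summand of $P$. By Theorem~\ref{triangular} it is enough to verify triangularity for the variables in each block $j$.

Suppose first that $L_j$ is trivial. Then $V_j^*$ is spanned by one variable $t$, and $g(t)-t\in X_{j-1}$ for all $g\in G$. So the derivation $\partial/\partial t$ of $S_j=S_{j-1}[t]$ commutes with $G$, and preserves $R\cap S_j$.

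Suppose now that $L_j$ is not trivial. The image $\bar\gotu$ of $\gotu$ in $\End(X_j)$ is an $L_j$-submodule of
$$\End(X_{j-1})\oplus\Hom(V_j^*,X_{j-1}).$$
The first summand is a trivial $L_j$-module and the second is a sum of copies of $V_j$. So $\bar\gotu$ is the sum of its intersections with the two summands.

If the second intersection is non-zero, it contains $V_j\otimes\ell$ for some non-zero $\ell\in X_{j-1}$. Every $f\in R\cap S_j$ then satisfies $\ell\,\partial_vf=0$ for all $v\in V_j$. So $R\cap S_j=R\cap S_{j-1}$, and the derivations of this block kill it.

If the second intersection is zero, $U$ fixes $V_j^*$ pointwise. The basic invariants $t_1,\ldots,t_e$ of $L_j$ then belong to $R$. Since $G$ preserves $S_{j-1}$, we get
$$R\cap S_j=(R\cap S_{j-1})[t_1,\ldots,t_e],$$
and the condition holds again. \qed

\subsection{Proof of Theorem~\ref{criterion}}\label{reflections}
The subspace $V_0=\{v\in V;\ \partial_vR=0\}$ is $G$-stable, $R=k[V/V_0]^G$, and $G$ acts on $V/V_0$ as a pseudo-reflection group. Since $S$ is free over $k[V/V_0]$, we may assume $V_0=0$. Replace $G$ by its Zariski closure and keep the notation above. Now the Lie algebra of $G$ contains no element of rank one. In particular $G$ contains no transvection, so its pseudo-reflections are semisimple and conjugate to elements of $L$.

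Let $\gotu'$ be the sum of the non-trivial irreducible $L$-submodules of $\gotu$. It is normalized by $\gotu^L$, so the Lie algebra it generates is an ideal. Let $U'\leq U$ be the corresponding group. Then $LU'$ is closed and normal in $G$, because $L$ centralizes $U/U'$. It therefore contains all the pseudo-reflections, and equals $G$. So
$$R=\{f\in S^L;\ \gotu'f=0\}.$$

We determine $\gotu'$. Put $E=V^L$, and from now on let $i,j$ run over the indices of the non-trivial factors of $L$. The elements of $\gotu$, and their products, are strictly block triangular. So they have no component in $\End(V_j)$. For $i\neq j$, the part of $\gotu$ on which both $L_i$ and $L_j$ act without invariants lies in just one of the irreducible modules $\Hom(V_i,V_j)$ and $\Hom(V_j,V_i)$. It is zero, since these contain elements of rank one. Hence $\gotu$ has no component in $\Hom(V_j,V_i)$, and
$$\gotu'=\bigoplus_j\gotu_j,\qquad \gotu_j\subseteq\Hom(E,V_j)\oplus\Hom(V_j,E).$$
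A non-zero submodule of either summand contains an element of rank one, so $\gotu_j$ meets neither summand.

Let $J=\{j;\ \gotu_j\neq0\}$. For $j\in J$ it follows that $V_j\simeq V_j^*$. The invariant bilinear form is not alternating, since $L_j$ contains a pseudo-reflection of determinant different from $1$. So $L_j$ preserves a non-degenerate quadratic form $q_j$. By Schur's lemma there is a subspace $M_j\subseteq E^*\oplus E$ such that $\gotu_j$ is spanned by the fields
$$\xi(v,a,b)=a\,\partial_v-(\partial_vq_j)\,\partial_b,\qquad v\in V_j,\ (a,b)\in M_j.$$
For a non-zero $(a,b)\in M_j$, both $a$ and $b$ are non-zero.

We claim that $a(b')=0$ for all $(a,b)\in M_i$ and $(a',b')\in M_j$. Otherwise, for non-zero $v,v'$, the product $\xi(v,a,b)\,\xi(v',a',b')$ in $\End(V)$ has a non-zero component in $\Hom(V_j,V_i)$. For $i=j$ this contradicts triangularity. For $i\neq j$ the commutator has the same component, which we have just excluded.

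Let $f\in R$, $j\in J$ and $0\neq(a,b)\in M_j$. The equations $a\,\partial_vf=(\partial_vq_j)\,\partial_bf$ give
$$(\partial_vq_j)\,\partial_{v'}f=(\partial_{v'}q_j)\,\partial_vf\qquad(v,v'\in V_j).$$
So $f$ is fixed by $\SO(q_j)$. It is also fixed by a reflection of $V_j$, so it depends on $V_j$ only through $q_j$. Thus $R$ is contained in
$$\tilde P=k[E]\otimes k[q_j;\ j\in J]\otimes\bigotimes_{j\notin J}k[V_j]^{L_j},$$
a subring of $S^L$ over which $S$ is free. On $\tilde P$ the field $\xi(v,a,b)$ acts as $\partial_vq_j$ times $a\,\partial/\partial q_j-\partial_b$. For $\mu=((a_j,b_j))_{j\in J}$ in $M=\bigoplus_j M_j$, put
$$\beta(\mu)=\sum_jb_j,\qquad D_\mu=\sum_ja_j\frac{\partial}{\partial q_j}-\partial_{\beta(\mu)}.$$
Then $R$ is the common kernel of the $D_\mu$ on $\tilde P$.

Let $C=k[E/\beta(M)]\otimes\bigotimes_{j\notin J}k[V_j]^{L_j}$. By the claim it contains all the $a_j$. Choose $\mu_l=((a_{lj},b_{lj}))_j$ such that the $\beta(\mu_l)$ form a basis of $\beta(M)$, and linear forms $z_l\in E^*$ dual to this basis. Put
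$$Q_j=q_j+\sum_la_{lj}z_l .$$
Then $\tilde P$ is the polynomial ring over $C$ in the $z_l$ and the $Q_j$. In these variables $D_{\mu_l}=-\partial/\partial z_l$, while $D_\mu=\sum_ja_j\,\partial/\partial Q_j$ for $\mu\in\ker\beta$. Take for the rows of $\Lambda$ the vectors $(a_j)_j$, with $\mu$ running through a basis of $\ker\beta$. This gives the stated description of $R$.

It follows that $R$ has a second grading, by degree in the $Q_j$. Its part of degree zero is $C$, and its part of degree one is $\{\sum_j c_jQ_j;\ c\in K\}\simeq K$.

(i) If $R$ is polynomial, a minimal system of bihomogeneous generators is algebraically independent. Those of $Q$-degree one then form a $C$-basis of $K$.

Conversely, let $h_1,\ldots,h_e\in R$ correspond to a homogeneous basis of $K$. Over the quotient field of $C$ our equations have constant coefficients, so every $f\in R$ is a polynomial in the $h_i$ over that field. Let $\mathfrak p\subset C$ be a prime of height one. As $C^r/K$ is torsion free, the $h_i$ are part of a system of linear coordinates of $C_{\mathfrak p}[Q_1,\ldots,Q_r]$. So the coefficients of $f$ lie in every $C_{\mathfrak p}$, hence in $C$. Thus $R=C[h_1,\ldots,h_e]$.

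(ii) Suppose $\pi$ exists. Applying $\pi$ and taking the part of $Q$-degree one gives a graded $C$-linear retraction $C^r\to K$. So $K$ is generated by the images of the basis vectors, which are constant. If $K$ is generated by constant vectors, then by the proof of (i) $R$ is generated over $C$ by $k$-linear combinations of the $Q_j$, so the action is cofree. Finally, a cofree action has the direct summand property. \qed

\subsection{Proof of Theorem~\ref{counter}}
Let $S'=k[x,v,y_i,z_i,s_i;\ 1\leq i\leq m]$, with all variables of degree one. Let $(a,b,c)\in H=k^m\times k^m\times k$ fix $x$ and act by
\begin{align*}
y_i&\mapsto y_i+a_ix, & z_i&\mapsto z_i-2a_iy_i+(b_i-a_i^2)x,\\
v&\mapsto v+cx, & s_i&\mapsto s_i-b_i^px.
\end{align*}
This sends $u_i=y_i^2+xz_i$ to $u_i+b_ix^2$. Hence it is a linear action of the additive group $H$, and it fixes
$$g_i=u_i^p+x^{2p-1}s_i.$$
The form $f=F(u)+xv^{2d-1}$ of degree $2d$ is $H$-invariant modulo $x^2$. We add variables that absorb the error.

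Let $\nu$ run over the monomials of $S'$ of degree $2d-3$. Adjoin one variable $\zeta_\nu$ of degree one for each $\nu$, and call the resulting polynomial ring $S=k[V]$. Put
$$\Phi=\sum_\nu\nu\,\zeta_\nu,\qquad \varphi=f+x^2\Phi.$$
Let $H$ act on the $\zeta_\nu$ contragrediently to its action on the $\nu$, so that it fixes $\Phi$. It normalizes the vector group $A$ of substitutions $\zeta_\nu\mapsto\zeta_\nu+\lambda_\nu$, where the $\lambda_\nu$ are linear forms in $S'$. Let $G$ be the stabilizer of $\varphi$ in the unipotent group $A\rtimes H$. It consists of the pairs $(\lambda,h)$ with
$$\sum_\nu\nu\,\lambda_\nu=\frac{f-h(f)}{x^2}.$$
The left side is a surjective linear map from $A$ to the forms of degree $2d-2$ in $S'$. So $G\to H$ is surjective and $G$ is isomorphic, as a variety, to an affine space. In particular $G$ is smooth and connected.

We first compute the invariants where $x\neq0$. With $\nu_0=x^{2d-3}$, the ring $S[x^{-1}]$ is a polynomial ring over $k[x^{\pm1},g_1,\ldots,g_m,\varphi]$ in the variables $v$, $y_i$, $z_i$ and $\zeta_\nu$, $\nu\neq\nu_0$. At a point with $x\neq0$ we can make $v$, $y_i$ and $z_i$ vanish, since $G$ maps onto $H$. For $\nu\neq\nu_0$ choose a variable $t\neq x$ dividing $\nu$, and put $\nu'=x\nu/t$. The substitutions
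$$\zeta_\nu\mapsto\zeta_\nu+\epsilon x,\qquad \zeta_{\nu'}\mapsto\zeta_{\nu'}-\epsilon t\qquad(\epsilon\in k)$$
belong to $G$. Taking the $\nu$ in order of increasing exponent of $x$, we can make all $\zeta_\nu$ with $\nu\neq\nu_0$ vanish as well. Therefore
$$S[x^{-1}]^G=k[x^{\pm1},g_1,\ldots,g_m,\varphi].$$

Next, $\varphi^p=F(u)^p+x^p(v^{2d-1}+x\Phi)^p$, and $F^{(p)}(g)\equiv F(u)^p$ modulo $x^{2p-1}$. So
$$\psi=\frac{\varphi^p-F^{(p)}(g)}{x^p}$$
is a homogeneous invariant polynomial. Modulo $x$ we have
$$g_i\equiv y_i^{2p},\qquad \psi\equiv v^{p(2d-1)},\qquad \varphi\equiv F(y_1^2,\ldots,y_m^2).$$
Thus $x,g_1,\ldots,g_m,\psi$ is a regular sequence, and $S$ is free over the polynomial ring $B$ that it generates. By the hypothesis on $F$, the element $\varphi^{p-1}$ is non-zero in $S/B_+S$. The elements $1,\varphi,\ldots,\varphi^{p-1}$ have distinct degrees, so they are part of a homogeneous $B$-basis of $S$. As $\varphi^p\in B$, they span the ring $B[\varphi]$. Hence $S/B[\varphi]$ has no $x$-torsion, and
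$$R=S\cap B[\varphi][x^{-1}]=B[\varphi].$$
This is the stated hypersurface. Its equation has no linear term, so the action is not coregular.

Finally, let $\rho:S\to B$ be the coefficient of $\varphi^{p-1}$ with respect to our basis, and define
$$\pi:S\to R,\qquad \pi(w)=\sum_{i=0}^{p-1}\rho(\varphi^{p-1-i}w)\,\varphi^i.$$
This map is graded and $B$-linear, with $\pi(1)=1$. Since $\varphi^p\in B$, it also satisfies $\pi(\varphi w)=\varphi\,\pi(w)$. So it is $R$-linear, and the direct summand property holds.

For $F=T_1T_2$ the ring $S'$ has eight variables and there are eight $\zeta_\nu$. \qed

\end{document}
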